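# Tight Space Bounds for Spectral Sparsification in Dynamic Streams

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A stream inserts and deletes edges of a simple unweighted graph $G=(V,E)$ on $n$ vertices, with Laplacian $L$. After one pass we want an *$\epsilon$-sparsifier*: a reweighted subgraph whose Laplacian satisfies $(1-\epsilon)L\preceq\hat L\preceq(1+\epsilon)L$. *Space* is the number of bits kept during the stream, including random bits. $\tilde O$ hides powers of $\log n$.

### Previous results

| Authors | Space | Recovery time |
|---|---|---|
| Kapralov, Lee, Musco, Musco, Sidford [1] | $\tilde O(\epsilon^{-2}n)$ | $\tilde O(\epsilon^{-2}n^2)$ |
| Kapralov, Mousavifar, Musco, Musco, Nouri [2] | $\epsilon^{-2}n^{1.4+o(1)}$ | $\epsilon^{-2}n^{1.4+o(1)}$ |
| Kapralov, Nouri, Sidford, Tardos [3] | $\tilde O(\epsilon^{-2}n)$ | $\tilde O(\epsilon^{-2}n)$ |

The sketches of [1, 3] are the best known. They use at least $\epsilon^{-2}n\log^4n$ bits, with one logarithm each for sampling levels, oversampling, repetitions and counter length. The known lower bounds are $\Omega(\epsilon^{-2}n\log n)$ [4] and $\Omega(n\log^3n)$ [5]. Naidu and Shah [6] note that this logarithmic gap is open. Recent work on weighted turnstile streams and minimum cuts [7, 8, 9] does not address it.

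### New results

**Theorem 1.** Let $n^{-1/2}\le\epsilon\le1/2$ and $2\le s\le n$. There is a linear sketch of
$$O\!\left(\frac{n\log^2n}{\epsilon^2}\left(\frac{\log n}{\log s}+\log\frac{\log n}{\log(1/\epsilon)}\right)\right)+\tilde O(n)$$
bits, with update time $\tilde O(1)$, from which an $\epsilon$-sparsifier with $O(n/\epsilon^2)$ edges is recovered with high probability in time $\tilde O(sn/\epsilon^2)$.

**Theorem 2.** Let $3/\sqrt n\le\epsilon\le1/10$. Every one-pass algorithm that outputs, with probability $2/3$, a symmetric matrix $\hat L$ with $(1-\epsilon)L\preceq\hat L\preceq(1+\epsilon)L$ uses $\Omega(\epsilon^{-2}n\log^2(\epsilon^2n))$ bits.

Fix any $c>0$, and let $\epsilon\le\log^{-C}n$ for a large absolute constant $C$. The theorems give the following.

1. **Optimal space.** For $n^{-1/2+c}\le\epsilon\le n^{-c}$, the space complexity is $\Theta(\epsilon^{-2}n\log^2n)$. It is attained with recovery time $\tilde O(\epsilon^{-2}n^{1+c})$, by taking $s=n^c$.
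2. **Almost linear time.** Taking $s=n^{1/\log\log n}$ gives $O(\epsilon^{-2}n\log^2n\log\log n)$ bits and time $\epsilon^{-2}n^{1+o(1)}$. This space is within $O(\log\log n)$ of optimal whenever $\epsilon\ge n^{-1/2+c}$.
3. **Nearly linear time.** Taking $s=\log n$ keeps the $\tilde O(\epsilon^{-2}n)$ time of [3] and uses $O(\epsilon^{-2}n\log^3n/\log\log n)$ bits.

For constant $\epsilon$ the additive term dominates, and we claim no space improvement. We do not optimize the large exponents hidden in $\tilde O$.

### Approach and credits

We sample only $O(n/\epsilon^2)$ edges by effective resistance [10], sharing counters between many sampling levels (Section 3). This uses the test potentials of [3], precision sampling [11], vertex sampling [7, 12], and bucketing of edges by the colours of their endpoints, which also appears in [9].

Such a sample need not be a sparsifier, so we reweight it using a second sketch (Section 5). The main new step (Section 4) shows that the remaining error is the sum of a part with small matrix variance and a part with small covariance. Sharp matrix concentration [13, 14] then applies without a logarithmic loss. The idea of treating large covariance directions separately comes from [15]. Our entropy estimate follows the entropy method for harmonic functions [16], and is related to the localization of electrical flows [17].

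## 2. Preliminaries

Assume $n$ is large and let $\lambda=\lceil\log_2n\rceil$. "W.h.p." means with probability $1-n^{-c}$ for any prescribed $c$. "W.o.p." means with probability $1-e^{-\Omega(\lambda^3)}$.

We use Laplacian solvers [18] and treat them as exact. Precision $2^{-\mathrm{polylog}\,n}$ suffices and costs only a factor $\tilde O(1)$ in time.

**Notation.** Let $\mathbf b_e$ be the incidence vector of a pair $e$. Put $\mathbf v_e=L^{+/2}\mathbf b_e$ and $R_e=\|\mathbf v_e\|^2$. We work on the range of $L$, where $\sum_{e\in E}\mathbf v_e\mathbf v_e^\top=I$. The star matrices $A_u=\sum_{e\in E,\,e\ni u}\mathbf v_e\mathbf v_e^\top$ satisfy $A_u\preceq I$ and $\sum_uA_u=2I$.

Symmetric matrices carry the Frobenius inner product. For an operator $\mathcal Q$ on them, write $\mathcal Q[M]=\langle M,\mathcal QM\rangle$. For $A=\sum_ex_ex_e^\top$, put
$$|N|_A^2=\operatorname{tr}(NANA)=\sum_{e,f}(x_e^\top Nx_f)^2 .$$
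This is monotone in $A$.

For a centred random symmetric matrix $X$, let $\sigma(X)=\|\mathbb EX^2\|^{1/2}$. It depends monotonically on the covariance operator $\mathcal Q$ of $X$, so we also write $\sigma(\mathcal Q)$. If $\mathcal Q[M]=\sum_i(y_i^\top My_i)^2$, then $\sigma(\mathcal Q)^2=\big\|\sum_i\|y_i\|^2y_iy_i^\top\big\|$.

**Bernstein's inequality** [19]. Let $X$ be a sum of independent centred symmetric matrices of norm at most $R$ and dimension $n^{O(1)}$. Then $\|X\|=O(\sigma(X)\sqrt y+Ry)$, except with probability $n^{O(1)}e^{-y}$. For positive semidefinite summands it gives $\|X\|=O(\|\mathbb EX\|+Ry)$.

All our summands are bounded by $n^{O(1)}$, so a bound on them that holds w.o.p. may be treated as certain. Indeed, zeroing a summand on its bad event and recentring does not increase its covariance, and changes $L^{2\lambda}$ norms by $n^{-\omega(1)}$.

**Randomness.** Vertex colourings are stored explicitly. Random values attached to pairs come from $4\lambda$-wise independent hash functions, with a separate function for each purpose.

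Every random sum that we bound w.h.p. has terms depending on the hash values of at most two pairs. Its $2\lambda$-th trace moment is therefore the same as under full independence, and our estimates bound that moment. By Markov's inequality, we may analyse these sums under full independence (compare [20]).

**Lemma 3.** Let $X$ be a sum of $n^{O(1)}$ independent centred symmetric matrices of dimension at most $n$, each of norm $O(\theta/\lambda^2)$. Suppose that $\sigma(X)=O(\theta)$ and
$$\operatorname{Var}\langle M,X\rangle\le O(\theta^2)\left(\mathcal S[M]/\lambda+\|M\|_F^2/\lambda^3\right)\quad\text{for all }M,$$
where $\mathcal S\succeq0$ and $\sigma(\mathcal S)=O(1)$. Then $(\mathbb E\|X\|^{2\lambda})^{1/(2\lambda)}=O(\theta)$.

*Proof.* Let $\mathsf G$ be a centred Gaussian matrix with the covariance of $X$. This covariance is at most $\Sigma+\beta\,\mathrm{Id}$, where $\Sigma=O(\theta^2/\lambda)\mathcal S$ and $\beta=O(\theta^2/\lambda^3)$. Put
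$$\mathsf G_1=\Sigma(\Sigma+\beta\,\mathrm{Id})^{-1}\mathsf G,\qquad \mathsf G_2=\mathsf G-\mathsf G_1.$$
Then $\operatorname{Cov}\mathsf G_1\preceq\Sigma$, $\operatorname{Cov}\mathsf G_2\preceq\beta\,\mathrm{Id}$, and $\sigma(\mathsf G_2)\le\sigma(\mathsf G)+\sigma(\mathsf G_1)=O(\theta)$.

The noncommutative Khintchine inequality gives $\mathbb E\|\mathsf G_1\|=O(\sqrt\lambda\,\sigma(\mathsf G_1))=O(\theta)$. By [13, Corollary 2.2],
$$\mathbb E\|\mathsf G_2\|\le2\sigma(\mathsf G_2)+O\big(\sigma(\mathsf G_2)^{1/2}\|\operatorname{Cov}\mathsf G_2\|^{1/4}\lambda^{3/4}\big)=O(\theta).$$

Let $\sigma_*^2=\sup_{\|a\|=\|b\|=1}\mathbb E(a^\top Xb)^2$. Then $\sigma_*\le\sigma(\mathsf G_1)+\sqrt\beta=O(\theta/\sqrt\lambda)$. By [14, Corollary 2.7], if the summands have norm at most $R$, then
$$\|X\|\le\mathbb E\|\mathsf G\|+O\big(\sigma_*y^{1/2}+R^{1/3}\sigma(X)^{2/3}y^{2/3}+Ry\big)$$
except with probability $ne^{-y}$. For $y=j\lambda$ with $j\ge1$, the right side is $O(j\theta)$. Integrating this tail proves the lemma. ∎

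**Parameters.** Take $s$ and the following quantities to be powers of two, with $\rho$ a power of $256$:
$$p=\Theta(\lambda^{85}),\quad\gamma=p^{-4},\quad t=p^{18},\quad\delta=p^{-18},\quad\rho_0=\Theta(\lambda/\delta^2),\quad\rho=\Theta(\epsilon^{-2}),\quad T=\rho^{3/4}.$$
The constants in $\rho_0$ and $\rho$ are sufficiently large. We may assume that $\rho$ exceeds any required fixed power of $\lambda$. Otherwise Theorem 1 follows from [3] and an offline linear-size sparsifier [21].

## 3. Sampling

### 3.1 Heavy hitters on pairs

**Lemma 4.** Let $k\ge\lambda^6$. There is a random $\{0,\pm1\}$ matrix $S$, with columns indexed by pairs, that has the following properties.

* It is described by $\tilde O(n)$ bits and has $\tilde O(k)$ rows. Each column has $O(\lambda)$ nonzeros, computable in time $\tilde O(1)$.
* The columns of the pairs containing any given vertex are supported on a known set of $O(k\lambda)$ rows.
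* Fix a vector $a$ and $\tau>0$, and give each pair $f$ the *mass* $\nu_f=\min(1,a_f^2/\tau^2)$. Suppose every star has mass at most $k$ and the total mass is at most $k\lambda^4$. Then from $Sa$ and $\tau$, in time $\tilde O(k)$, we obtain w.h.p. a set $Q$ with $\{f:|a_f|\ge\tau\}\subseteq Q\subseteq\operatorname{supp}a$.

*Proof.* Hash the pairs into $\Theta(k/\lambda^6)$ groups and treat each group separately. W.h.p. every group has star masses $O(\lambda^6)$ and total mass $O(\lambda^{10})$.

For a random set $F$ and signs independent of it, a union bound for the large entries and Chebyshev's inequality for the others give
$$\Pr\Big[\Big|\sum_{f\in F}\pm a_f\Big|\ge\tau/2\Big]\le4\,\mathbb E\nu(F).\tag{1}$$
Under a random vertex colouring with $j$ colours, two distinct pairs receive the same unordered colour pair with probability $1/j$ if they meet, and at most $2/j^2$ otherwise.

*Verification.* Use $C\lambda^6$ colours and store a randomly signed sum for each colour pair. By (1), this estimates any $a_e$ with error below $\tau/2$, with probability $0.9$. Take the median of $O(\lambda)$ repetitions. Accept a candidate if the median exceeds $\tau/2$ in absolute value.

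*Candidates.* We use the code of Larsen, Nelson, Nguyen and Thorup [22], as stated in [23, Theorem 3.6]. Given $B\le\log|\mathcal X|$ tag functions $\mathcal X\to[Y]$, it encodes each element of $\mathcal X$ as $B$ symbols. The $j$-th symbol consists of the $j$-th tag and a payload from a range of size $(|\mathcal X|^{1/B}Y)^{O(1)}$. Given $B$ lists, each with distinct tags, a polynomial-time decoder finds every element whose symbols occur in at least $(1-\alpha_0)B$ of the corresponding lists. Here $\alpha_0>0$ is absolute.

Take $B=C\lambda/\log\lambda$. The $j$-th tag of a pair is its colour pair under a fresh colouring with $\lambda^5$ colours, together with a hash value in $[\lambda^3]$. There are thus $\lambda^{O(1)}$ symbols.

For each $j$ and each colour pair, repeat the following $O(\log\lambda)$ times. Hash the symbols into $C\lambda$ buckets, and store in each bucket a freshly signed sum of the corresponding entries $a_f$. Score a symbol by the median absolute value of its buckets. The $j$-th list contains the best-scoring symbol of each tag.

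Fix $e$ with $|a_e|\ge\tau$, and fix $j$. Consider the pairs with the same colour pair as $e$. Those meeting $e$ have mass with mean and variance $O(\lambda)$. Those disjoint from $e$ have expected mass $O(1)$. So, except with probability $O(1/\lambda)$, this colour pair has mass $O(\lambda)$ and the other pairs with the tag of $e$ have mass at most $1/\lambda$.

Given this event, apply (1) and a union bound over symbols. Except with probability $1/\lambda$, the symbol of $e$ scores above $\tau/2$ and every other symbol with its tag scores below $\tau/2$.

Failures of the first kind are independent across $j$. Failures of the second kind are independent given all the tags. Hence more than $\alpha_0B$ positions fail with probability at most $2^{O(B)}\lambda^{-\alpha_0B/2}\le n^{-c}$.

In each group a vertex touches $O(B\lambda^5\cdot\lambda\log\lambda)=O(\lambda^7)$ rows, as required. ∎

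### 3.2 Test potentials and a pilot sample

Run the sketch of [3] at constant accuracy. As in [10], compute from its output the components of $G$ and a map $\varphi:V\to\mathbb R^d$, with $d=O(\lambda)$, such that $R_{uv}\le\|\varphi_u-\varphi_v\|^2\le2R_{uv}$ within components. Round these squared distances up to powers of two, $r_{uv}$. For edges, $1/n\le R_e\le r_e\le4R_e$.

For each power of two $r\in[1/n,4]$, take $O(\lambda)$ randomly shifted grids of side $2\sqrt{dr}$. In each nonempty intersection of a grid cube with a component, choose a vertex $o$ and form the triples $(u,o,r)$ for all its vertices $u$. There are $\tilde O(n)$ triples, and each has $R_{uo}=O(\lambda^2r)$.

A grid with $r=r_e$ separates the ends of $e=uv$ with probability at most $1/2$. So w.h.p. some $o$ gives both triples $(u,o,r_e)$ and $(v,o,r_e)$.

Given a Laplacian $\tilde L$ with $L/2\preceq\tilde L\preceq2L$, the *potential* of a triple is $x=\tilde L^+\mathbf b_{uo}$. Since $\mathbf b_{uo}-\mathbf b_{vo}=\mathbf b_{uv}$, we get
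$$x^\top Lx=O(\lambda^2r),\quad\text{and each edge }e\text{ has a triple with }r=r_e\text{ and }|\mathbf b_e^\top x|\ge r/16.\tag{2}$$

For multipliers $\omega_f$ fixed before the stream, we can maintain $Y=\sum_{f\in E}\omega_fS_f\mathbf b_f^\top$ in $O(nk\lambda)$ counters. Then $Yx=Sa$, where $a_f=\omega_f\mathbf b_f^\top x$ on edges and $a_f=0$ elsewhere. One solve per row gives $Y\tilde L^+$. Each $Yx$ is then a difference of two columns.

**The pilot.** For each $0\le j\le\lambda$, let $\omega_f$ be Bernoulli with mean $2^{-j}$, and maintain $Y$ with $k=\lambda^6\rho_0$. An edge $e$ belongs to the pilot if $\omega_e=1$ at the level $2^{-j}=\min(1,\rho_0r_e)$. It then has weight $w_e=2^j$. Otherwise $w_e=0$.

For a triple, decode the level $2^{-j}=\min(1,\rho_0r)$ with $\tau=r/16$. By (2), the expected total mass is $O(\lambda^2\rho_0)$. So Lemma 4 recovers the pilot w.h.p., in $\tilde O(n)$ space and time. The pilot has $O(\rho_0n)$ edges. Call its Laplacian $L_0$.

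For $F\subseteq E$ define
$$\mathcal T_F[M]=\sum_{e\in F}\frac{(\mathbf v_e^\top M\mathbf v_e)^2}{r_e},\qquad\tilde{\mathcal T}_F[M]=\sum_{e\in F}w_e\frac{(\mathbf v_e^\top M\mathbf v_e)^2}{r_e}.$$
We have $\mathcal T_E[M]\le\sum_e\|M\mathbf v_e\|^2=\|M\|_F^2$, and the operator contributed by $e$ has norm at most $R_e$. Bernstein's inequality therefore gives, w.h.p. for any $n^{O(1)}$ sets $F$ chosen independently of the pilot,
$$\Big\|\sum_{e\in F}(w_e-1)\mathbf v_e\mathbf v_e^\top\Big\|\le\delta,\qquad\|\tilde{\mathcal T}_F-\mathcal T_F\|\le\delta.\tag{3}$$

**Lemma 5.** Let $x=L_0^+\mathbf b_{uo}$, with $u,o$ in one component. Then $\sum_{f\in E,\,f\ni z}|\mathbf b_f^\top x|=O(1)$ for every vertex $z$.

*Proof.* We may assume $z$ is in the component of $u$. Put $\psi(y)=\operatorname{sgn}(y)\big(\sqrt{|y|+1/n}-\sqrt{1/n}\big)$ and $\phi_a=\psi(x_a-x_z)$.

In the pilot, $x$ induces a unit electrical flow. Each level cut carries at most one unit, and the potentials span a range of at most $2n$. Applying Cauchy–Schwarz on each edge gives
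$$\phi^\top L_0\phi\le\int_{-2n}^{2n}\psi'(y)^2\,dy=O(\lambda).$$
The flow is acyclic, so $\sum_{f\ni z}w_f(\mathbf b_f^\top\phi)^2\le\sum_{f\ni z}w_f|\mathbf b_f^\top x|\le2$. Applying (3) to the star of $z$ gives $\sum_{f\ni z}(\mathbf b_f^\top\phi)^2\le2+O(\delta\lambda)$. Finally, $|y|\le2\psi(y)^2+2/n$. ∎

### 3.3 The main sample

We sample each edge with probability $q_e=\min(1,\rho r_e)$. Call $e$ *light* if $q_e<1$. Light edges satisfy $R_e\le R_e/q_e\le1/\rho$.

**Windows.** Let $D_0=\min(s,\rho^{1/8})$. Cover $[1,n]$ by consecutive windows $[W,WD)$, starting at $W=1$, with $D=\min(s,WD_0)$. The value $D$ is squared from one window to the next until it reaches $s$. The number of windows is therefore
$$\Lambda=O\left(\frac{\log n}{\log s}+\log\frac{\log n}{\log(1/\epsilon)}\right).$$

Hash each pair to one of $T$ *trials*. In each window, put $m=D/D_0\le W$ and make the following choices independently.

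* For each trial, colour the vertices with $D$ colours, arranged in $m$ groups of size $D_0$. A pair *survives* if its two colours in its own trial lie in one group. Its *cell* is its trial together with its colour pair.
* Give each pair a multiplier $\omega_f\in\{0,W,2W,\dots,WD\}$, with $\Pr[\omega_f\ge2^j]=m2^{-j}$ for $W\le2^j\le WD$.

For each cell, maintain $Y$ on its surviving edges, using Lemma 4 with parameter $Ck$, where $k=\rho/(TD_0)$. A vertex lies in $TD_0$ cells. So a window uses $O(n\rho\lambda)$ counters of $O(\lambda)$ bits. Its colourings use $O(nT\lambda)$ bits.

An edge $e$ is *sampled* if, in the window containing $1/q_e$, it survives and $\omega_e\ge1/q_e$. This has probability exactly $q_e$.

**Lemma 6.** W.h.p. the sample is recovered in time $\tilde O(sn\rho)$.

*Proof.* Fix a triple and compute its potential $x$ in $L_0$. Put $y_f=\mathbf b_f^\top x$, $q=\min(1,\rho r)$ and $\tau=r/(16q)\ge1/(16\rho)$. In the window containing $1/q$, give each edge $f$ the mass $\nu_f=\min(1,\omega_f^2y_f^2/\tau^2)$. Summing geometric series,
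$$\mathbb E\nu_f\le m\min\left(4|y_f|/\tau,\ 2WDy_f^2/\tau^2\right).$$
Use Lemma 5 with the first bound. Use (2) and $Wr\le16\tau$ with the second. W.h.p., within each trial, all star masses are $O(kD)$ and the total mass is $O(kD^2\lambda^2)$.

Now reveal the colouring. A cell lies inside a vertex set $U$ that contains each vertex independently with probability at most $2/D$. W.h.p. every vertex sends mass $O(k)$ into $U$.

Split the pairs into $\lambda$ bipartite classes, according to the first bit where their endpoints differ. In one class, reveal the right side first. The mass incident to right vertices of $U$ is a sum of independent terms of size $O(kD)$, so it is $O(kD\lambda^2)$ w.h.p. Then reveal the left side. The mass inside $U$ is a sum of independent terms of size $O(k)$, so it is $O(k\lambda^2)$ w.h.p.

Thus every cell has star masses $O(k)$ and total mass $O(k\lambda^3)$, and Lemma 4 applies. By (2), each sampled edge has $|\omega_ey_e|\ge\tau$ for some triple, so it is found. We discard the recovered edges that fail the sampling rule.

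There are $\tilde O(\rho s)$ rows in all. Each costs one solve in $L_0$, and $\tilde O(1)$ work per triple. ∎

Put $\xi_e=\mathbf 1[e\text{ sampled}]/q_e-1$. Condition on the assignment of pairs to trials. W.h.p. the light edges of each trial satisfy $\|\sum\mathbf v_e\mathbf v_e^\top\|\le2/T$.

Different trials are now independent. The $\xi_e$ are centred, have variance at most $1/(\rho r_e)$, and are *pairwise* independent. The last property holds because two distinct edges form a forest, so their survival events are independent.

**Lemma 7.** Fix a set $F$ of light edges and a matrix $M$ with $\|M\|_F=1$. Let $Z=\sum_{e\in F}\xi_e\mathbf v_e\mathbf v_e^\top$.

(a) If $F$ lies in one trial, then w.o.p. $\|Z\|$ and $|\langle M,Z\rangle|$ are $\tilde O(1/T)$.

(b) In general, w.h.p. both are $O(\sqrt{\lambda/\rho})$.

*Proof.* For (a), at the cost of a factor $O(\lambda^2)$, assume that $F$ lies in one window and one bipartite class. Write $1+\xi_e=g_eh_e$, where
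$$g_e=\mathbf 1[\omega_e\ge1/q_e]/(mq_e),\qquad h_e=m\,\mathbf 1[e\text{ survives}].$$
Both factors have mean one, and $mg_eR_e\le1/\rho$. By Bernstein's inequality, w.o.p. $\|\sum_Fg_e\mathbf v_e\mathbf v_e^\top\|=O(1/T)$. Condition on the $g_e$.

Reveal the right colours. For each left vertex and each colour it might receive, its contribution to $\sum g_eh_e\mathbf v_e\mathbf v_e^\top$ is a sum of independent terms of norm at most $1/\rho$. So w.o.p. all these contributions have norm $O(1/T)$.

Now reveal the left colours. The contributions of the left vertices are independent, and their total mean is $\sum g_e\mathbf v_e\mathbf v_e^\top$. Hence $\|Z\|=\tilde O(1/T)$ w.o.p.

Next put $c_e=\mathbf v_e^\top M\mathbf v_e$, so that $c_e^2\le R_e\|M\mathbf v_e\|^2$. Write
$$\langle M,Z\rangle=\sum(g_e-1)c_e+\sum g_e(h_e-1)c_e .$$
In both sums the terms are at most $1/\rho$ in absolute value and the variance is $O(1/(\rho T))$. For the second sum this is conditional on the $g_e$. Bernstein's inequality handles the first sum.

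The second sum is a decoupled canonical U-statistic in the left and right colours. Fixing either argument of a kernel leaves its mean zero and its variance unchanged. For such a statistic, with variance $v^2$ and kernels bounded by $R$, [24, Theorem 3.3] gives the bound $O(y^2(v+R))$ except with probability $O(e^{-y})$, for $y\ge1$. Taking $y=\lambda^3$ proves (a).

Part (b) is Bernstein's inequality over the trials, since both variance parameters are at most $1/\rho$. ∎

The sample has $O(n\rho)$ edges. At most $\rho\sum r_e\le4\rho n$ edges are not light. Each sampled light edge contributes at least $1/(4\rho)$ to $\operatorname{tr}\sum(1+\xi_e)\mathbf v_e\mathbf v_e^\top$, which is at most $2n$ by (b).

## 4. Two structural lemmas

This section is used only in the analysis. Put $\eta=\lambda^{-3}$ and $\kappa=\lambda^{82}$.

The first lemma modifies a test matrix $M$ near one star. The modification barely changes the values $\mathbf v_e^\top M\mathbf v_e$ on the star, but it controls the values $\mathbf v_e^\top M\mathbf v_f$.

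**Lemma 8.** For every vertex $u$ there is a random family of vectors $y_C$ with $\sum_Cy_Cy_C^\top\preceq4A_u$, such that the following holds. For every symmetric $M$ there is a random symmetric $N_u$ satisfying, with $m_u=\operatorname{tr}(M^2A_u)$:

(a) $\mathbb E\sum_{e\in E,\,e\ni u}(\mathbf v_e^\top N_u\mathbf v_e)^2/R_e=O(\eta m_u)$;

(b) $\|N_u\|_F^2=O(\kappa m_u)$;

(c) $|M+N_u|_{A_u}^2\le4\eta m_u+2\sum_C(y_C^\top My_C)^2$.

*Proof.* Assume $u$ is not isolated. Let $\Gamma$ be its neighbourhood and $V'$ its component with $u$ removed. Let $L'$ be the principal submatrix of $L$ on $V'$, and write $\mathbf v_a=\mathbf v_{au}$.

The matrix $g=(L')^{-1}$ has entries $g(a,c)=\langle\mathbf v_a,\mathbf v_c\rangle\in[0,R_{au}]$. Since $L'\mathbf 1=\mathbf 1_\Gamma$, the vector $\pi_a=(g(a,c))_{c\in\Gamma}$ is a probability distribution.

*Step 1: an entropy bound.* Define
$$d(a,b)=\|\sqrt{\pi_a}-\sqrt{\pi_b}\|_2,\qquad\mu_a=\mathbf 1_\Gamma(a)+\sum_{b\sim a,\ b\ne u}d(a,b)^2 .$$
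Let $H_a$ be the entropy of $\pi_a$. Adjacent vertices of $V'$ have distributions with the same support, and
$$d(a,b)^2\le\mathrm{KL}(\pi_b\|\pi_a)=H_a-H_b+\langle\pi_a-\pi_b,\ln\pi_a\rangle .$$
The identity $L'g=I$ gives $\sum_{b\sim a,\,b\ne u}(\pi_a-\pi_b)=\mathbf 1_\Gamma(a)(\mathbf 1_{\{a\}}-\pi_a)$. Summing over $b$, we obtain
$$\sum_{b\sim a,\ b\ne u}d(a,b)^2\le(L'H)_a+\mathbf 1_\Gamma(a)\ln\pi_a(a)\le(L'H)_a .$$
Thus $\mu\le L'(H+\mathbf 1)$. Multiplying by the nonnegative matrix $g$ gives
$$\sum_a\mu_a\pi_a(c)\le1+\ln n\le\lambda\qquad(c\in\Gamma).\tag{4}$$

*Step 2: clusters.* Let $\Delta=\eta^4/(8\lambda)$ and $\beta=\eta\Delta/\lambda$. By [25], there is a random partition of $(V',d)$ into clusters of diameter at most $\Delta$ that cuts each ball of radius $\beta$ with probability $O(\lambda\beta/\Delta)=O(\eta)$. Keep only the clusters that meet $\Gamma$. Write $C(a)$ for the cluster of $a$.

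Define $z_C(a)=\min(1,d(a,V'\setminus C)/\beta)$ for $a\in C$, and $z_C=0$ elsewhere on $V$. Put $\zeta_C=L^{1/2}z_C$. Then
$$\langle\zeta_C,\mathbf v_a\rangle=z_C(a),\qquad\|\zeta_C\|^2\le\mu(C)/\beta^2.$$
Each edge meets at most two clusters, so for all coefficients $\alpha_C$,
$$\Big\|\sum_C\alpha_C\zeta_C\Big\|^2\le2\beta^{-2}\sum_C\alpha_C^2\,\mu(C).\tag{5}$$

*Step 3: representatives.* Choose $a_C\in C\cap\Gamma$ minimizing $R_{au}$. Let $\pi_C$ be the coordinatewise minimum of $\pi_{a_C}$ and the average $\sum_{a\in C}\mu_a\pi_a/\mu(C)$. Since $\|\pi_a-\pi_b\|_1\le2d(a,b)$, every $a\in C\cap\Gamma$ satisfies
$$\|\pi_a-\pi_C\|_1\le4\Delta,\qquad\|\pi_C\|_2^2\le\|\pi_C\|_\infty\le R_{au}.$$
By (4), $\sum_C\mu(C)\pi_C(c)\le\lambda$ for every $c$. Also $|C\cap\Gamma|\le\mu(C)$. The inequality $xx^\top\preceq\|x\|_1\operatorname{diag}|x|$ now yields
$$\sum_C\mu(C)\pi_C\pi_C^\top\preceq\lambda I,\qquad\sum_{a\in\Gamma}(\pi_a-\pi_{C(a)})(\pi_a-\pi_{C(a)})^\top\preceq8\Delta\lambda I=\eta^4I .$$

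Let $\Pi$ project onto the eigenspaces of $A_u$ with eigenvalue at least $\eta$. Let $B$ have rows $\mathbf v_c^\top$ for $c\in\Gamma$, and put $\Omega=\Pi A_u^+B^\top$. Then $\Omega\Omega^\top=\Pi A_u^+\Pi$, which is at most both $\eta^{-1}I$ and $\eta^{-2}A_u$.

Put $f_a=\Omega\pi_a=\Pi\mathbf v_a$ and $f_C=\Omega\pi_C$. We obtain $\|f_{C(a)}\|^2\le R_{au}/\eta$ for $a\in\Gamma$, and
$$\sum_C\mu(C)f_Cf_C^\top\preceq\lambda\eta^{-2}A_u,\qquad\sum_{a\in\Gamma}(f_a-f_{C(a)})(f_a-f_{C(a)})^\top\preceq\eta^2A_u.\tag{6}$$

*Step 4: the construction.* Set
$$y_C=\sqrt{|C\cap\Gamma|}\,f_C,\qquad\Phi=\sum_C(f_C^\top Mf_C)\,\zeta_C\zeta_C^\top,\qquad N_u=\Phi-\Pi M\Pi .$$
Since $\sum_{a\in\Gamma}f_af_a^\top\preceq A_u$, (6) gives $\sum_Cy_Cy_C^\top\preceq4A_u$.

For (a), let $a\in\Gamma$, $C=C(a)$ and $z=z_C(a)$. Then
$$\mathbf v_a^\top N_u\mathbf v_a=z^2(f_C+f_a)^\top M(f_C-f_a)-(1-z^2)f_a^\top Mf_a .$$
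Its square divided by $R_{au}$ is at most
$$8\eta^{-1}\|M(f_C-f_a)\|^2+2\cdot\mathbf 1[z<1]\,\|Mf_a\|^2.$$
Sum over $a$, using (6) and $\Pr[z<1]=O(\eta)$.

For (b), we have $\|\Pi M\Pi\|_F^2\le m_u/\eta$. By (5) and (6),
$$\|\Phi\|_F^2\le4\beta^{-4}\sum_C\mu(C)^2\|f_C\|^2\|Mf_C\|^2\le4\beta^{-4}\lambda^2\eta^{-4}m_u=O(\kappa m_u).$$

For (c), expanding in an eigenbasis of $A_u$ gives $|M-\Pi M\Pi|_{A_u}^2\le2\eta m_u$. The $z_C$ have disjoint supports and values in $[0,1]$, so
$$|\Phi|_{A_u}^2=\sum_{a,b\in\Gamma}(\mathbf v_a^\top\Phi\mathbf v_b)^2\le\sum_C(y_C^\top My_C)^2.\qquad∎$$

Define $\mathcal S[M]=\sum_u\mathbb E\sum_C(y_C^\top My_C)^2$, using the family of each vertex $u$. Since $\|y_C\|^2\le4$, we have $\sigma(\mathcal S)^2\le16\|\sum_uA_u\|=32$.

Now let $h:V\to[p]$ be a random colouring. For a set $P$ of one or two colours, let $E_P$ be the set of light edges $uv$ with $\{h(u),h(v)\}=P$. Let $A_P=\sum_{e\in E_P}\mathbf v_e\mathbf v_e^\top$, and write $\mathcal T_P=\mathcal T_{E_P}$. Define the quadratic form
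$$\mathcal W_h[M]=\sum_P\min_N\Big(\mathcal T_P[M-N]+\frac p\lambda|N|^2_{A_P+\gamma I}\Big).$$
Taking $N=0$ shows that $0\preceq\mathcal W_h\preceq\mathrm{Id}$.

**Lemma 9.** $\mathbb E\,\mathcal W_h[M]=O\big(\mathcal S[M]/\lambda+\|M\|_F^2/\lambda^3\big)$.

*Proof.* Let $\|M\|_F=1$, so that $\sum_um_u=2$. Draw the $N_u$ of Lemma 8 independently of $h$. Then $\sum_u\|N_u\|_F^2=O(\kappa)$. Bound each minimum by choosing
$$N_P=M+\sum_z\chi_zN_z,\qquad\chi_z=\frac{\mathbf 1[h(z)\in P]-|P|/p}{1-|P|/p}.$$
The $\chi_z$ are independent and centred, have variance at most $4/p$, and equal $1$ when $h(z)\in P$. Condition on the $N_z$ and on endpoint colours that put $e$ and $f$ in $E_P$. Then
$$\mathbb E(\mathbf v_e^\top N_P\mathbf v_f)^2\le\Big(\mathbf v_e^\top\Big(M+\sum_{z\in e\cup f}N_z\Big)\mathbf v_f\Big)^2+\frac4p\sum_z(\mathbf v_e^\top N_z\mathbf v_f)^2.\tag{7}$$
The same bound holds for $N_P-M$, with $M$ omitted on the right. Taking $e=f$ in that version and using Lemma 8(a),
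$$\mathbb E\sum_P\mathcal T_P[M-N_P]=O(\eta+\kappa/p).$$

Next, $|N|^2_{A_P+\gamma I}\le|N|^2_{A_P}+3\gamma\|N\|_F^2$ and $\mathbb E\|N_P\|_F^2=O(1)$. So the $\gamma$ terms contribute $O(p^3\gamma)=O(1/p)$ to $\mathbb E\mathcal W_h[M]$.

It remains to bound $\mathbb E\sum_P|N_P|^2_{A_P}$. We sum (7) over ordered pairs of light edges, weighted by the probability that they have the same colour pair.

* The terms with $e=f$ contribute $O(\kappa/\rho)$, because $R_e\le1/\rho$.
* Disjoint edges contribute $O(\kappa/p^2)$.
* Edges $e=ua$ and $f=ub$ with $a\ne b$ have the same colour pair with probability $1/p$. The last term of (7) contributes $O(\kappa/p^2)$. Split the matrix in the first term into $M+N_u$, $N_a$ and $N_b$. The first part contributes at most $\frac3p\sum_u\mathbb E|M+N_u|^2_{A_u}$. The other two contribute $O(\kappa/(p\rho))$, because
$$\sum_a\ \sum_{u:\,ua\text{ light}}\mathbf v_{ua}^\top N_aA_uN_a\mathbf v_{ua}\le\frac1\rho\sum_{a,u}\operatorname{tr}(N_aA_uN_a)=\frac2\rho\sum_a\|N_a\|_F^2 .$$

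Multiply by $p/\lambda$, and use Lemma 8(c), $\rho\ge p^2$ and $\kappa/p=O(\lambda^{-3})$. ∎

## 5. Reweighting, and the proof of Theorem 1

### 5.1 The second sketch

Draw $t$ independent colourings $h_1,\dots,h_t:V\to[p]$. From now on, a *piece* $P$ consists of one of these colourings and a colour pair. By Bernstein's inequality and Lemma 9, w.h.p.
$$\frac1t\sum_i\mathcal W_{h_i}\preceq O\big(\mathcal S/\lambda+\mathrm{Id}/\lambda^3\big).\tag{8}$$

In each piece, hash the pairs into $k_0=\Theta(\rho\lambda/(tp))$ buckets. For each bucket, store the vector $\sum\pm\mathbf b_e$ over its edges, with random signs. A vertex occurs in $tpk_0=O(\rho\lambda)$ of these vectors, so they take $O(n\rho\lambda^2)$ bits.

After the stream, subtract the edges that are not light, all of which have been recovered. Let $J_P$ be the sum of the outer products of the bucket vectors, after applying $L^{+/2}$. Then $\mathbb EJ_P=A_P$.

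Apply an independent copy of this sketch to the weighted sample. It gives an unbiased estimate $J'_P$ of $A'_P=\sum_{e\in E_P}(1+\xi_e)\mathbf v_e\mathbf v_e^\top$.

From the pilot, define
$$K_P=\sum_{e\in E_P}w_e\mathbf v_e\mathbf v_e^\top+\gamma\sum_{e\in E}w_e\mathbf v_e\mathbf v_e^\top .$$
Condition on colourings and a pilot that satisfy (3) and (8). Then $K_P$ is within a factor $2$ of $A_P+\gamma I$. By Lemma 7(b), w.h.p. $A'_P\preceq A_P+\gamma I\preceq2K_P$.

For a fixed $N$, the quantity $\langle N,J_P-A_P\rangle$ is a Rademacher polynomial of degree two. Its variance satisfies
$$\operatorname{Var}\langle N,J_P\rangle\le\frac2{k_0}|N|^2_{A_P}\le\frac8{k_0}|N|^2_{K_P}.\tag{9}$$
W.o.p. every bucket has $\|\sum\mathbf v_e\mathbf v_e^\top\|=O(1/k_0+\lambda^3/\rho)=O(tp/\rho)$. Given such buckets, the variance is $O(tp/\rho)\|N\|_F^2$. Hypercontractivity then gives, w.o.p.,
$$|\langle N,J_P-A_P\rangle|=O\big(\lambda^3\sqrt{tp/\rho}\big)\|N\|_F.\tag{10}$$

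Given the sample, (9) and (10) also hold for $J'_P-A'_P$, since its weighted vectors have squared norm at most $1/\rho$. Put $Z_P=J_P-J'_P$. Together with Lemma 7(b), this gives w.h.p., for each fixed $N$,
$$|\langle N,Z_P\rangle|=O\big(\lambda^3\sqrt{tp/\rho}\big)\|N\|_F.\tag{11}$$

### 5.2 The estimator

Write $\tilde{\mathcal T}_P=\tilde{\mathcal T}_{E_P}$, and define
$$\mathcal N_P(M)=\frac p\lambda K_PMK_P,\qquad\Psi_P=\tilde{\mathcal T}_P(\tilde{\mathcal T}_P+\mathcal N_P)^{-1}.$$
We have $\mathcal N_P\succeq\gamma^2\mathrm{Id}\succeq2\delta\,\mathrm{Id}$. Hence $\Psi_P$ produces a reweighting of pilot edges:
$$\Psi_P(Z)=\sum_{e\in E_P}\langle U_{P,e},Z\rangle\,w_e\mathbf v_e\mathbf v_e^\top,\qquad\|U_{P,e}\|_F\le\gamma^{-2}=p^8,\tag{12}$$
where $U_{P,e}=(\tilde{\mathcal T}_P+\mathcal N_P)^{-1}(\mathbf v_e\mathbf v_e^\top/r_e)$. Our estimate of $I$ is
$$\hat A=\sum_{e\in E}(1+\xi_e)\mathbf v_e\mathbf v_e^\top+\frac1t\sum_P\Psi_P(Z_P).$$

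**Lemma 10.** W.h.p. $\|\hat A-I\|=O(\rho^{-1/2})$.

*Proof.* Write $\hat A-I=X_0+X_1-X_2$, where
$$X_0=\frac1t\sum_P(\mathrm{Id}-\Psi_P)(A'_P-A_P),\quad X_1=\frac1t\sum_P\Psi_P(J_P-A_P),\quad X_2=\frac1t\sum_P\Psi_P(J'_P-A'_P).$$
We apply Lemma 3 to each with $\theta=\rho^{-1/2}$. For $X_2$ we condition on the sample.

*Covariance.* Put $M_P=\Psi_P^*M$ and
$$\mathcal V[M]=\frac1t\sum_P\big(\mathcal T_P[M-M_P]+\mathcal N_P[M_P]\big).$$
Each $X_j$ has covariance at most $O(\mathcal V/\rho)$. For $X_0$, this follows from pairwise independence of the $\xi_e$ and Jensen's inequality over the colourings. For $X_1$ and $X_2$, it follows from (9) and independence of the pieces.

The matrix $M_P$ minimizes $\tilde{\mathcal T}_P[M-N]+\mathcal N_P[N]$ over $N$. By (3), replacing $\tilde{\mathcal T}_P$ by $\mathcal T_P$ changes this objective by at most $2\delta\|M\|_F^2+\mathcal N_P[N]$. Therefore
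$$\mathcal V\preceq\frac{16}t\sum_i\mathcal W_{h_i}+6\delta p^2\,\mathrm{Id}.$$
By (8), this is the covariance bound that Lemma 3 requires.

*Matrix variance.* We have $(\tilde{\mathcal T}_P+\mathcal N_P)[M_P]\le\tilde{\mathcal T}_P[M]$ and $\mathcal T_P\preceq\tilde{\mathcal T}_P+\mathcal N_P$. It follows that $\mathcal V\preceq2\mathcal T_E+3\tilde{\mathcal T}_E$. Hence
$$\sigma(\mathcal V)^2\le\Big\|\sum_e(2+3w_e)\mathbf v_e\mathbf v_e^\top\Big\|=O(1).$$

*Summands.* Group $X_0$ by trial. By Lemma 7(a) and (12), each summand has norm $\tilde O(1/T)$ w.o.p. Group $X_1$ and $X_2$ by colouring. By (10) and (12), each summand has norm
$$O\big(t^{-1}p^8\lambda^3\sqrt{tp/\rho}\big)=O\big(\lambda^3/\sqrt{p\rho}\big)$$
w.o.p. Both bounds are $O(\theta/\lambda^2)$. ∎

### 5.3 Computing the weights

Write the correction term of $\hat A$ as $\sum_ec_ew_e\mathbf v_e\mathbf v_e^\top$. We show how to compute every $c_e$ to within $\rho^{-1/2}$ in total time $\tilde O(n\rho)$. This changes $\hat A$ by $O(\rho^{-1/2})$.

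Fix a piece. Its pilot edges have $w_e=1/(\rho_0r_e)$. Let $Q$ be the Gram matrix of their vectors $\mathbf a_e=\sqrt{w_e}K_P^{-1/2}\mathbf v_e$, so that $0\preceq Q\preceq I$. By the push-through identity, the vector of coefficients in (12) for $Z=Z_P$ is
$$\Big(Q\circ Q+\frac p{\lambda\rho_0}I\Big)^{-1}y,\qquad y_e=w_e\mathbf v_e^\top K_P^{-1}Z_PK_P^{-1}\mathbf v_e,$$
where $\circ$ is the entrywise product.

The matrix $\mathsf K=L^{1/2}K_PL^{1/2}$ is a known Laplacian with $\tilde O(n)$ edges, and $\mathbf v_e^\top K_P^{-1}\mathbf v_f=\mathbf b_e^\top\mathsf K^+\mathbf b_f$. So $y$ is obtained from the bucket vectors with $2k_0$ solves. A product with $Q$ costs one solve.

To apply $Q\circ Q$, write $\mathsf K=\mathsf B^\top\mathsf B$ with $\mathsf B$ a weighted incidence matrix. For a random sign vector $\varsigma$, put
$$\mathsf D=\operatorname{diag}\big(\sqrt{w_e}\,\mathbf b_e^\top\mathsf K^+\mathsf B^\top\varsigma\big).$$
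Then $\mathbb E[\mathsf DQ\mathsf D]=Q\circ Q$, and $\|\mathsf D\|^2=O(\lambda^3)$ w.o.p. By Bernstein's inequality, an average of $\tilde O(1)$ independent copies is within $\lambda^{-C}$ of $Q\circ Q$, for any desired constant $C$.

A Neumann series of degree $\tilde O(1)$ in this average approximates the required inverse to any inverse-polylogarithmic accuracy. It can be applied in time $\tilde O(n)$, and it is independent of $Z_P$.

Each coordinate of the resulting error is $\langle\phi,y\rangle$, for some $\phi$ independent of $Z_P$ with $\|\phi\|\le\lambda^{-C}$. This equals $\langle N,Z_P\rangle$ for
$$N=K_P^{-1/2}\Big(\sum_f\phi_f\mathbf a_f\mathbf a_f^\top\Big)K_P^{-1/2},\qquad\|N\|_F\le2\|\phi\|/\gamma.$$
By (11), the error is at most $\rho^{-1/2}$ when $C$ is large. There are $\tilde O(1)$ pieces, so the total time is $\tilde O(n\rho)$.

### 5.4 The output

Let $\alpha=p^{18}\rho^{-1/2}$. By (11) and (12), w.h.p. $|c_e|=O(\lambda^3p^{17.5}\rho^{-1/2})\le\alpha$ for all $e$. Output the nonnegative edge weights
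$$\frac{(1+\xi_e)+(\alpha+c_e)w_e}{1+\alpha}.$$
They are supported on the sample and the pilot, which together have $O(n\rho)$ edges of $G$. By Lemma 10 and (3), the spectral error is $O(\rho^{-1/2})+\alpha\delta=O(\rho^{-1/2})$. This is at most $\epsilon$ by the choice of $\rho$.

The windows take $O(\Lambda n\rho\lambda^2)$ bits, the second sketch takes $O(n\rho\lambda^2)$, and everything else takes $\tilde O(n)$. An update takes time $\tilde O(1)$, and recovery takes time $\tilde O(sn\rho)$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We use the standard augmented-indexing strategy of storing data at geometrically increasing scales. Put
$$N=\lfloor n/2\rfloor,\qquad d=\lfloor1/(100\epsilon^2)\rfloor\ge1,\qquad k=\lfloor\tfrac12\log_2(N/d)\rfloor\ge4 .$$

There are $N$ left vertices. Each level $i\in\{0,\dots,k-1\}$ has its own right vertices, arranged in $d$ groups of $2^k$ blocks, with $2^i$ vertices per block. This uses fewer than $d4^k\le N$ right vertices.

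At each level, every left vertex independently chooses a uniformly random block in every group and is joined to all its vertices. Let $X_i$ be the list of the $Nd$ choices at level $i$.

Insert all these edges, and let $Z$ be the memory state. Given $Z$, the algorithm's random bits and $X_{>i}$, delete all levels above $i$ and obtain $\hat L$. In the remaining graph, the left vertices form an independent set and have degree below $2^{i+1}d$.

Suppose $\hat L$ is correct. Let $y$ be the indicator of a level-$i$ block that was chosen by $n_y$ left vertices. For every $x$ supported on the left,
$$|x^\top(\hat L-L)y|\le\epsilon\sqrt{x^\top Lx\cdot y^\top Ly}\le\epsilon\|x\|\sqrt{2^{i+1}d\cdot2^in_y}.$$
The left part of $-2^{-i}Ly$ is the indicator of the vertices that chose this block. So the left part of $-2^{-i}\hat Ly$ estimates that indicator with squared error at most $2\epsilon^2dn_y$.

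Summed over all level-$i$ blocks, the squared error is at most $0.02Nd$. Rounding therefore recovers all but $0.08Nd$ of the choices in $X_i$.

Including the event that the algorithm fails, the average error probability of a choice is at most $1/3+0.08<1/2$. Conditioned on the random bits, Fano's inequality gives
$$I(Z;X_i\mid X_{>i})\ge Nd(k/2-1)\ge Ndk/4.$$
By the chain rule, $Z$ has at least $Ndk^2/4=\Omega(\epsilon^{-2}n\log^2(\epsilon^2n))$ bits. ∎
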